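\documentclass[twoside,tbtags,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ph}{\widehat{P}}
\newcommand{\Xh}{\widehat{X}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\pih}{\hat{\pi}}
\newcommand{\Pa}{P_{\mathrm{abs}}}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\one}{\vec{1}^{\,T}}

\begin{document}

\title[Hitting Times and Interlacing Eigenvalues]
{Hitting Times and Interlacing Eigenvalues:\\
A Direct Construction of the Link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mark Brown showed that the hitting time of a state, for a reversible Markov
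chain started in stationarity, is distributed as a sum of independent modified
Geometric (or Exponential) random variables whose parameters are interlacing
eigenvalues. Fill and Lyzinski strengthened this to an intertwining, by means of
a quasi-link built in two stages. We write that quasi-link down in closed form
and verify it in a few lines, using only the spectral theorem, Cramer's rule,
and partial fractions. Brown's theorem follows. We also show that the quasi-link
is unique, which answers a question of Fill and Lyzinski, and that it is
nonnegative for every reversible random walk on a finite group, so that for
these walks the decomposition holds sample path by sample path.
\end{abstract}

\maketitle

\section{Introduction and Outline of the Argument}
\label{S:intro}

Several classical formulas for hitting-time distributions have been explained
by intertwining the given chain with a simpler one. Diaconis and
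Miclo~\cite{DM} and Fill~\cite{FillBD} did this for birth-and-death chains, and
Fill~\cite{FillSF} for skip-free and more general chains; see also
Miclo~\cite{Miclo}. Fill and Lyzinski~\cite{FL} did it for a theorem of
Brown~\cite{Brown} that expresses the law of a hitting time from stationarity
through interlacing eigenvalues. Their main result, \cite[Theorem~3.16]{FL},
provides a quasi-link between the given chain and a dual chain that moves only
downward. It implies Brown's theorem and, when the quasi-link is nonnegative,
splits the hitting time itself into independent summands.

The distributional statement alone has short proofs by transforms
(see~\cite{Brown} and Hong and Zhou~\cite{HZ}). We do not claim to shorten
those computations, but they produce no link. The only construction of the link
known to us is that of~\cite{FL}. It introduces an auxiliary star chain, links
the star chain to the dual by a ``spoke-breaking'' calculation, and then links
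the given chain to the star chain by diagonalizing the killed kernel and
matching coefficients against a formula of Brown's for the hitting-time
distribution.

In Section~\ref{S:lace} we prove the full intertwining theorem with none of
these steps, and without assuming anything about the hitting-time distribution.
The idea is that row~$k$ of the link should be the point mass at the target,
\emph{run backward} for the time that the dual chain needs to be absorbed
from~$k$. In other words, it should be $\delta_0 f_k(P)$, where
$f_k(x)=\EE_k\,x^{-\Th_0}$ is an explicit rational function. Each required
property of the link then becomes an evident property of these functions. The
argument consists of Lemma~\ref{L:e} and Theorem~\ref{T:link}.
Section~\ref{S:more}, which is not needed for the proof, treats uniqueness and
nonnegativity.

The closest precedent for our formula is the link of Fill~\cite{FillSF}, whose
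rows are the initial distribution multiplied by spectral \emph{polynomials} in
the transition matrix. We use rational functions and start from the target
state. The dual chain is that of~\cite{FL}, and our identities
\eqref{mix}--\eqref{step} are scalar counterparts of the two relations in their
spoke-breaking theorem \cite[Theorem~3.7]{FL}. The products $g_k$ below and
their partial fraction expansions go back to Brown~\cite{Brown}, and
identity~\eqref{cramer} is a classical route to interlacing.

\smallskip

\emph{Notation}: We follow~\cite{FL}, and cite its results by their numbers in
the arXiv version. Vectors are rows, $\delta_j$ is unit mass at~$j$, and
$\vec{1}$ is the all-ones vector. Row~$k$ of a matrix~$A$ is $A(k,:)$. Deleting
row and column~$0$ from~$A$ gives $A_0$, and deleting entry~$0$ from a
vector~$v$ gives $v_{-0}$. The law $\mathrm{Geo}(p)$ puts mass $p(1-p)^{t-1}$
at $t=1,2,\dots$.

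\subsection{Links and quasi-links}
\label{S:twine}

Let $P$ be a finite transition matrix and let $\Pa$ be $P$ with row~$0$
replaced by $\delta_0$. Let $X$ have initial distribution~$\pi$ and transition
matrix~$\Pa$. Let $\Xh$ be a second finite chain, with initial
distribution~$\pih$, transition matrix~$\Ph$, and an absorbing state also
called~$0$. Write $T_0$ and $\Th_0$ for the first times $t\ge0$ at which these
chains are at~$0$. We seek a real matrix~$\gL$ such that
\begin{equation}
\label{goal}
\gL\one=\one,\qquad \gL\delta_0^T=\delta_0^T,\qquad
\pih\gL=\pi,\qquad \gL\Pa=\Ph\gL .
\end{equation}
Such a matrix is called a \emph{quasi-link}, and a \emph{link} if its entries
are nonnegative. A quasi-link forces $T_0$ and $\Th_0$ to have the same law,
since
\begin{equation}
\label{samelaw}
\PP(T_0\le t)=\pi\Pa^t\delta_0^T=\pih\Ph^t\gL\delta_0^T
=\pih\Ph^t\delta_0^T=\PP(\Th_0\le t).
\end{equation}

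A link gives more, by the coupling of Diaconis and Fill
\cite[Section~2.4]{DF}: if $\gL$ is stochastic and satisfies the last two
equations in~\eqref{goal}, then $\Xh$ can be constructed, with $\Xh_t$ a
function of $X_0,\dots,X_t$ and independent randomness, so that
\[
\Lc(X_t\mid \Xh_0,\dots,\Xh_t)=\gL(\Xh_t,:),\qquad t=0,1,\dots.
\]
By the second equation in~\eqref{goal} the two chains are then at~$0$ at the
same times, and so $T_0=\Th_0$ almost surely. As in~\cite{FL}, this coupling is
used only to pass from a link to sample paths.

\section{Hitting times and interlacing eigenvalues}
\label{S:lace}

\subsection{Brown's theorem}
\label{S:Brown}

From now on $P$ is irreducible on $\{0,\dots,n\}$, $n \geq 1$, and reversible
with respect to its stationary distribution~$\pi$. Both $P$ and $P_0$ are
similar to symmetric matrices and so have real spectra. Cancel their common
eigenvalues, counting multiplicity, and list those that remain in decreasing
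order as $\gl_0,\dots,\gl_r$ for~$P$ and $\gamma_1,\dots,\gamma_r$ for~$P_0$.
It is well known, and will be seen again in the proof of Lemma~\ref{L:e}, that
\begin{equation}
\label{lace}
1=\gl_0>\gamma_1>\gl_1>\dots>\gamma_r>\gl_r .
\end{equation}
Hence $\rho_k:=(1-\gamma_k)/(1-\gl_k)$ lies in $(0,1)$ for $k=1,\dots,r$.

\begin{theorem}[Brown]
\label{T:Brown}
Start the chain in~$\pi$.

\emph{(a)} If $\gamma_r\ge0$, then $T_0$ is distributed as $Y_1+\dots+Y_r$,
where the $Y_k$ are independent and
\begin{equation}
\label{Y}
Y_k\sim\rho_k\delta_0+(1-\rho_k)\,\mathrm{Geo}(1-\gamma_k).
\end{equation}

\emph{(b)} For the continuous-time chain with generator $P-I$ the same holds,
whatever the sign of~$\gamma_r$, with $\mathrm{Exp}(1-\gamma_k)$ in place of
$\mathrm{Geo}(1-\gamma_k)$.
\end{theorem}

The hypothesis $\gl_r\ge0$ of~\cite{FL} implies $\gamma_r\ge0$, which we need
only so that the Geometric distributions exist.

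\subsection{The dual chain}
\label{S:dual}

On $\{0,\dots,r\}$ set $\pih_0:=\delta_0$ and $\Ph(0,:):=\delta_0$, and for
$k=1,\dots,r$ set
\begin{equation}
\label{dual}
\pih_k:=\rho_k\pih_{k-1}+(1-\rho_k)\delta_k,\qquad
\Ph(k,:):=\gamma_k\delta_k+(1-\gamma_k)\pih_{k-1}.
\end{equation}
The initial distribution is $\pih:=\pih_r$. Note that $\pih_k$ is a probability
distribution on $\{0,\dots,k\}$, that $\Ph-I$ is always a generator, and that
$\Ph$ is stochastic when $\gamma_r\ge0$.

\begin{lemma}
\label{L:dual}
Let $Z_k$ be the time spent in state~$k$ by the dual chain, so that
$\Th_0=Z_1+\dots+Z_r$. Then $(Z_1,\dots,Z_r)$ is distributed as
$(Y_1,\dots,Y_r)$, both in discrete time \textup(if $\gamma_r\ge0$\textup) and
in continuous time \textup(with generator $\Ph-I$\textup).
\end{lemma}

\begin{proof}
Start from $\pih_k$. With probability $\rho_k$ this is a start from
$\pih_{k-1}$. Otherwise the chain stays at~$k$ for a $\mathrm{Geo}(1-\gamma_k)$
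or $\mathrm{Exp}(1-\gamma_k)$ time and then starts afresh from $\pih_{k-1}$. So
$Z_k$ has the law of~$Y_k$, and the rest of the path is an independent chain
started from $\pih_{k-1}$. Now use induction on~$k$.
\end{proof}

\subsection{Decomposition of the target state}
\label{S:e}

The next lemma contains our only use of reversibility.

\begin{lemma}
\label{L:e}
We can write $\delta_0=e_0+e_1+\dots+e_r$, where $e_jP=\gl_je_j$ for all~$j$,
$e_0=\pi$, $e_j\one=0$ for $j\ge1$, and
\begin{equation}
\label{zero}
\sum_{j=0}^r\frac{e_j(0)}{\gl_j-\gamma_i}=0,\qquad i=1,\dots,r.
\end{equation}
\end{lemma}

\begin{proof}
By reversibility, $u\mapsto uP$ is self-adjoint for
$\langle u,v\rangle:=\sum_yu(y)v(y)/\pi(y)$. So $\delta_0=\sum_\theta u_\theta$,
summed over the distinct eigenvalues of~$P$, where $u_\theta P=\theta u_\theta$
and the $u_\theta$ are orthogonal. For $\theta\ne1$ we have $u_\theta\one=0$
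because $P\one=\one$; hence $u_1\one=1$ and $u_1=\pi$. Also
\[
u_\theta(0)=\pi(0)\langle u_\theta,\delta_0\rangle
=\pi(0)\langle u_\theta,u_\theta\rangle,
\]
so $u_\theta(0)>0$ unless $u_\theta=0$. Cramer's rule gives
\begin{equation}
\label{cramer}
\sum_\theta\frac{u_\theta(0)}{x-\theta}=(xI-P)^{-1}(0,0)
=\frac{\det(xI-P_0)}{\det(xI-P)}
=\frac{\prod_{i=1}^r(x-\gamma_i)}{\prod_{j=0}^r(x-\gl_j)},
\end{equation}
and the last fraction is in lowest terms. Comparing poles, we see that the
$\gl_j$ are distinct and are exactly the $\theta$ with $u_\theta\ne0$; in
particular $\gl_0=1$. Put $e_j:=u_{\gl_j}$ and set $x=\gamma_i$ to
get~\eqref{zero}. (The left side of~\eqref{cramer} runs from $+\infty$ to
$-\infty$ between consecutive poles, so it has a zero there. This
proves~\eqref{lace}.)
\end{proof}

\subsection{The link}
\label{S:link}

Define rational functions by $f_0:=g_0:=1$ and, for $k=1,\dots,r$,
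\begin{equation}
\label{fg}
g_k(x):=\prod_{i=1}^k\rho_i\,\frac{x-\gl_i}{x-\gamma_i},\qquad
f_k(x):=\frac{1-\gamma_k}{x-\gamma_k}\,g_{k-1}(x).
\end{equation}
Each of them equals~$1$ at $x=1$, and none has a pole at any~$\gl_j$. Since
$\rho_k(\gamma_k-\gl_k)=(1-\rho_k)(1-\gamma_k)$, they satisfy
\begin{align}
\label{mix}
g_k&=\rho_kg_{k-1}+(1-\rho_k)f_k,\\
\label{step}
xf_k&=\gamma_kf_k+(1-\gamma_k)g_{k-1}.
\end{align}
These recursions mirror~\eqref{dual}. Indeed, $g_k(x)$ and $f_k(x)$ are
$\EE\,x^{-\Th_0}$ for the dual chain started from $\pih_k$ and from~$k$,
although we will not need this fact.

We can now prove the theorem of Fill and Lyzinski, in explicit form.

\begin{theorem}
\label{T:link}
The matrix $\gL$ with rows
\[
\gL(k,:):=\sum_{j=0}^rf_k(\gl_j)\,e_j,\qquad k=0,\dots,r,
\]
is a quasi-link between $(\pi,\Pa)$ and $(\pih,\Ph)$; that is, it
satisfies~\eqref{goal}.
\end{theorem}

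\begin{proof}
For a rational function~$f$ with no pole at any $\gl_j$, put
$\Phi(f):=\sum_jf(\gl_j)e_j$. The map $\Phi$ is linear, and by Lemma~\ref{L:e}
\[
\Phi(1)=\delta_0,\qquad \Phi(f)\one=f(1),\qquad \Phi(f)P=\Phi(xf).
\]
We check the four equations in~\eqref{goal} in order.

(i) Row~$k$ of $\gL$ is $\Phi(f_k)$, which sums to $f_k(1)=1$.

(ii) Row~$0$ is $\delta_0$. For $k\ge1$ the function $f_k$ vanishes at infinity
and has only simple poles, at $\gamma_1,\dots,\gamma_k$. It is therefore a
linear combination of the functions $1/(x-\gamma_i)$, and~\eqref{zero} gives
$\gL(k,0)=0$.

(iii) By \eqref{dual}, \eqref{mix}, and induction, $\pih_k\gL=\Phi(g_k)$ for
$k=0,\dots,r$. Since $g_r$ equals~$1$ at $\gl_0$ and vanishes at
$\gl_1,\dots,\gl_r$, we get $\pih\gL=e_0=\pi$.

(iv) Both $\gL\Pa$ and $\Ph\gL$ have $\delta_0$ as row~$0$. For $k\ge1$ we use
(ii), \eqref{step}, and (iii) to find
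\[
\gL(k,:)\Pa=\gL(k,:)P=\Phi(xf_k)
=\gamma_k\gL(k,:)+(1-\gamma_k)\pih_{k-1}\gL=\Ph(k,:)\gL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Brown}]
Part~(a) follows from Theorem~\ref{T:link}, equation~\eqref{samelaw}, and
Lemma~\ref{L:dual}. For~(b), replace $\Pa^t$ and $\Ph^t$ in~\eqref{samelaw} by
$\exp[t(\Pa-I)]$ and $\exp[t(\Ph-I)]$, which are also intertwined by~$\gL$.
\end{proof}

\begin{corollary}
\label{C:paths}
If $\gL$ is nonnegative, then in either part of Theorem~\ref{T:Brown} the dual
chain can be built from the given chain and independent randomness so that
$T_0=Z_1+\dots+Z_r$ almost surely.
\end{corollary}

\begin{proof}
In discrete time, apply the coupling of Section~\ref{S:twine}. In continuous
time, apply it to the stochastic matrices $\frac12(I+\Pa)$ and
$\frac12(I+\Ph)$, and let the coupled pair take its steps at the points of a
Poisson process of rate~$2$.
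\end{proof}

\section{Uniqueness and nonnegativity of the link}
\label{S:more}

\subsection{Uniqueness}
\label{S:unique}

Fill and Lyzinski showed that their quasi-link is unique when $r=n$ and asked
about the general case \cite[Remark~3.17]{FL}. The following result answers
their question. It also shows that our $\gL$ is the same matrix as theirs.

\begin{proposition}
\label{P:unique}
If $\pih\gL'=\pi$ and $\gL'\Pa=\Ph\gL'$, then $\gL'=\gL$.
\end{proposition}

\begin{proof}
The subspace $K:=\{v:v\gL=v\gL'\}$ contains $\pih_r$ and is invariant
under~$\Ph$. The matrix $\Ph$ is triangular with diagonal
$1,\gamma_1,\dots,\gamma_r$, so for $k\ge1$ the matrix $\Ph-\gl_kI$ is
invertible and maps $K$ onto~$K$. From~\eqref{dual} and
$(1-\rho_k)(1-\gamma_k)=\rho_k(\gamma_k-\gl_k)$ we obtain
\[
\pih_k(\Ph-\gamma_kI)=\rho_k\pih_{k-1}(\Ph-\gl_kI).
\]
Thus $\pih_k\in K$ implies $\pih_{k-1}\in K$. So $K$ contains
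$\pih_0,\dots,\pih_r$, which span $\mathbb{R}^{r+1}$.
\end{proof}

\subsection{When the quasi-link is a link}
\label{S:positive}

In general $\gL$ can have negative entries. It is shown in
\cite[Section~3.4]{FL} to be a link for star chains and block star chains, and
the authors remark that they know of no other interesting cases. Part~(a) below
recovers their examples, because there $P_0$ is block diagonal and the
restriction of~$\pi$ to each block is a left eigenvector of that block.
Part~(b) gives a further class, which contains all irreducible reversible
random walks on finite groups and simple random walk on every finite connected
vertex-transitive graph.

\begin{proposition}
\label{P:positive}
The matrix $\gL$ is nonnegative under either of these conditions:

\emph{(a)} $\pi_{-0}$ is a sum of nonnegative left eigenvectors of $P_0$;

\emph{(b)} for each $t$, the return probability $P^t(y,y)$ does not depend
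on~$y$.
\end{proposition}

\begin{proof}
(a) Put $\phi_0:=1$ and $\phi_i(x):=(1-\gamma_i)/(x-\gamma_i)$ for $i\ge1$, and
expand $f_k=\sum_iC(k,i)\phi_i$. Then $C(0,:)=\delta_0$, and for $k\ge1$ only
the terms $1\le i\le k$ occur. For these, $C(k,i)$ has the sign of the residue
of $f_k$ at $\gamma_i$, which is a positive multiple of
\[
\prod_{1\le l<k}(\gamma_i-\gl_l)\Big/
\prod_{1\le l\le k,\ l\ne i}(\gamma_i-\gamma_l).
\]
By~\eqref{lace} each product has exactly $i-1$ negative factors, so $C(k,i)>0$.

We have $\gL=C\,\Xi$, where $\Xi$ has rows $\xi_i:=\Phi(\phi_i)$. Here
$\xi_0=\delta_0$, while for $i\ge1$ we have $\xi_i(0)=0$ by~\eqref{zero} and
$\xi_iP=\gamma_i\xi_i+(1-\gamma_i)\delta_0$. Hence $(\xi_i)_{-0}$ lies in the
left $\gamma_i$-eigenspace of~$P_0$. Now $\pi=\sum_i\pi^*(i)\xi_i$, where
$\pi^*:=\pih C$ has positive entries. So $\pi^*(i)(\xi_i)_{-0}$ is the
component of $\pi_{-0}$ in that eigenspace, which under~(a) is nonnegative.
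Thus $\Xi\ge0$ and $\gL\ge0$.

(b) Write $e_j=\delta_0E_j$, where $E_j$ is the spectral projection of~$P$
for~$\gl_j$. Each $E_j$ is a polynomial in~$P$ and so has constant diagonal.
Since $E_0=\one\pi$, it follows that $\pi$ is uniform and $P$ is symmetric.
Then $E_j$ is positive semidefinite with constant diagonal, whence
$e_j(y)\le e_j(0)$ for all~$y$.

Fix $k\ge1$. By \eqref{fg} and~\eqref{lace}, $f_k(\gl_j)=0$ for $1\le j<k$. For
$j\ge k$ we have $g_{k-1}(\gl_j)>0$ and $\gl_j<\gamma_k$, so $f_k(\gl_j)<0$.
Therefore
\[
\gL(k,y)=\pi(y)+\sum_{j=k}^rf_k(\gl_j)e_j(y)
\ge\pi(0)+\sum_{j=k}^rf_k(\gl_j)e_j(0)=\gL(k,0)=0.\qedhere
\]
\end{proof}

For example, consider the walk on the $4$-cycle that holds with probability
$1/2$ and moves to each neighbor with probability $1/4$. It is not a block star
chain. Here $(\gl_0,\gl_1,\gl_2)=(1,\frac12,0)$ and
$(\gamma_1,\gamma_2)=\frac14(2+\sqrt2,\,2-\sqrt2)$, and the rows of $\gL$ are
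\[
(1,0,0,0),\qquad \tfrac{1}{2+\sqrt2}\,(0,1,\sqrt2,1),\qquad
\tfrac12\,(0,1,0,1).
\]

\begin{remark}
\label{R:star}
The factorization $\gL=C\,\Xi$, valid for every~$P$, shows where the star chain
of~\cite{FL} comes from. The absorbing star chain has rows
$\Pa^*(0,:)=\delta_0$ and $\Pa^*(i,:)=\gamma_i\delta_i+(1-\gamma_i)\delta_0$.
The identities $x\phi_i=\gamma_i\phi_i+(1-\gamma_i)\phi_0$ give
$\Xi\Pa=\Pa^*\Xi$, and comparing coefficients of the $\phi_i$ in~\eqref{step}
gives $C\Pa^*=\Ph C$. So $\Xi$ and $C$ play the roles of the quasi-link $\gL_1$
and the link $\gL_2$ of~\cite{FL}, and passing through the star chain amounts
to expanding the $f_k$ in partial fractions. The proof of
Theorem~\ref{T:link} needs only the existence of that expansion, and none of
its coefficients.
\end{remark}

\end{document}
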